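\documentclass[reqno,tbtags]{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\si}{\sigma}
\newcommand{\io}{\iota}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{center}
{\Large\bf Strict dilations of the Hecke algebras\\
and the order of a quantum projective space}
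\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{quote}\small
\textsc{Abstract.}
We prove that for $n\ge4$ and $q>1$ the Hecke algebra $H_n(q)$ has a
strict dilation into a finite-dimensional involutive bialgebra if and only
if $q$ is a prime power, as Vershik suggested in 2007. The bialgebra need
not be commutative or cocommutative. The proof rests on an analog of the
Veblen--Young theorem for algebras in unitary tensor categories, which also
applies to subfactors of finite depth.
\end{quote}

\section*{Introduction}

This paper deals with Vershik's problem of embedding the Hecke algebras into
bialgebras. It connects that problem with finite projective geometry and
with the theory of subfactors. In their work on the characters of the
infinite symmetric inverse semigroup, Vershik and Nikitin \cite{VN} recall
that the semigroup algebras of finite inverse monoids are exactly the
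cocommutative involutive bialgebras. This fact comes from \cite{V}, where
involutive bialgebras were introduced for a specific purpose: given an
algebra whose comultiplication is only positive, one wants to obtain it by
projection from a multiplicative comultiplication on a larger algebra.
Vershik regarded this \textit{dilation problem} as one of the main problems
of the subject, and the Hecke algebra as its most interesting instance.

The Hecke algebra $H_n(q)$ has a positive comultiplication for every real
$q>1$. If $q$ is a prime power, then $H_n(q)$ is a double coset algebra of
$GL_n(\mathbb F_q)$, and this gives a dilation. Vershik asked whether other
values of $q$ can be reached with bialgebras that do not come from groups,
and suggested that for strict dilations the answer is no. We take ``strict''
to mean that the kernel of the projection is a coideal, as it is for double
cosets; see Section~1.1.
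\textit{Our main result is that for $n\ge4$ the algebra $H_n(q)$, $q>1$, has
a strict dilation into a finite-dimensional involutive bialgebra only if $q$
is a prime power} (Theorem~\ref{thm:dilation}). The same conclusion holds if
$q$ is rational and $H_n(q)$ is realized by a subfactor of finite depth
(Corollary~\ref{cor:subfactor}).

Three known facts put this in context.

(1) A dilation into a group algebra gives an association scheme with the
structure constants of $H_n(q)$. Such a scheme consists of the flags of a
projective space of dimension $n-1$ and order $q$ (see \cite{Zieschang}).
For $n\ge4$ the order is a prime power by the theorem of Veblen and Young
\cite{VY}.

(2) For $n=2$ every integer $q$ occurs, already in a group of order $q+1$.
For $n=3$ the question contains the prime power problem for flag-transitive
projective planes. We do not treat this case, nor the nonstrict dilations of
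\cite{V}.

(3) Outside the integral world there are other orders. Izumi, Morrison, and
Penneys \cite{IMP} constructed a unitary fusion category whose fusion algebra
is $H_3(q)$ with $q=(3+\sqrt5)/2$. He and Liu \cite{HeLiu} recently
constructed fusion categories with the analogous fusion rules for all $n$.

For a general bialgebra there is no set of flags, so the argument in (1) is
not available. What remains is an algebra in a tensor category with a Bruhat
decomposition, which we regard as a quantum projective space. Classically, a
third dimension provides the elations of a plane (the Moufang property, see
\cite{Tits}). We find a form of this statement that makes sense without
points: certain spaces of morphisms vanish (Theorem~\ref{thm:moufang}). It
determines the shape of the fusion rules of a quantum line and gives an
equation
$$
q^2=1+\nu q+\kappa(q-1),\qquad \nu\ge1,\quad\kappa\ge0 .
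$$
If all dimensions are integers, then $\nu=q-1$ and $\kappa=1$. In that case
we construct a symmetric braiding and recover a finite group from the
Doplicher--Roberts theorem.

The closest earlier results are those of Siehler \cite{Siehler} and Izumi
\cite{Izumi}, who recover finite fields and multiply transitive groups from
prescribed fusion rules or principal graphs. Here the fusion rules are not
given and have to be derived. Our use of Frobenius reciprocity is in the
spirit of Grossman and Izumi \cite{GI}. The local identities
\eqref{eq:loc1} and \eqref{eq:loc2} are of the kind familiar from Soergel
calculus \cite{ESW} and Legendrian weaves \cite{CZ}.

The first section contains the definitions and the facts on tensor
categories that we need. In the second section we prove the main results.
The Appendix reduces involutive bialgebras to Hopf algebras.

\section{Hecke algebras and Q-systems}

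\subsection{Strict dilations}
Let $q>1$, let $s_1,\dots,s_{n-1}$ be the Coxeter generators of $S_n$, and
let $\ell$ be the length function. The algebra $H_n(q)$ has a basis $T_w$,
$w\in S_n$, with
$$
T_uT_w=T_{uw}\quad\text{if }\ell(uw)=\ell(u)+\ell(w),\qquad
T_{s_i}^2=q+(q-1)T_{s_i}.
$$
It is a $C^*$-algebra with $T_w^*=T_{w^{-1}}$. The coefficient of $T_1$ is a
faithful tracial state $\tr$. Put $t_w=q^{-\ell(w)}T_w$, so that
$\tr(T_{u^{-1}}t_w)=\delta_{uw}$. The coalgebra structure is given by
$\Delta(t_w)=t_w\otimes t_w$ and $\varepsilon(t_w)=1$. The counit
$\varepsilon$ is a $*$-homomorphism, but $\Delta$ is not multiplicative.

By an \textit{involutive bialgebra} we mean a finite-dimensional bialgebra
$A$ such that $A$ and its dual are $C^*$-algebras and both comultiplications
are $*$-homomorphisms. A \textit{strict dilation} of $H_n(q)$ into $A$ is a
pair of maps
$$
i\colon H_n(q)\to A,\qquad P\colon A\to H_n(q),\qquad P\circ i=\id,
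$$
where $i$ is a $*$-homomorphism (not necessarily unital) and $P$ is a positive
map and a homomorphism of coalgebras. Thus the multiplication of $H_n(q)$ is
inherited from $A$, and its comultiplication is
$(P\otimes P)\circ\Delta\circ i$. No compatibility of $i$ or $P$ with the
coinvolutions will be needed.

\subsection{Facts from the theory of unitary tensor categories}
We refer to \cite{BKLR}, \cite{EGNO}. A \textit{unitary tensor category} is a
strict rigid $C^*$-tensor category with simple unit $\one$, direct sums, and
subobjects. We write $XY$ for $X\otimes Y$, $\bar X$ for the dual, $d(X)$ for
the dimension, and $\pr{X,Y}$ for $\dim\Hom(X,Y)$. The notation $X\subset Y$
means that $X$ is isomorphic to a summand of $Y$. Traces and rotations of
morphisms are taken with standard solutions of the conjugate equations.

A \textit{Q-system} is an associative algebra $Q$ with multiplication $m$
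and isometric unit $\eta\colon\one\to Q$, such that $m^*$ is a bimodule map
and $\pr{\one,Q}=1$. Then $m\circ m^*=d(Q)$, and $m^*\circ\eta$ is a standard
self-duality of $Q$. A unital subalgebra that is closed under this duality is
again a Q-system. Modules and bimodules over Q-systems form semisimple
categories, and Frobenius reciprocity holds for their relative tensor
products.

The space $\End(Q)$ carries the \textit{convolution}
$x*y=m\circ(x\otimes y)\circ m^*$. It has the following properties.

(a) $\Tr(x*y)=\Tr x\cdot\Tr y$. Indeed, since $\pr{\one,Q}=1$, the left
partial trace of $(x\otimes1)\circ m^*\circ m$ is the scalar $\Tr x$.

(b) The map $x\mapsto(m\otimes1)\circ(1\otimes x\otimes1)\circ(1\otimes m^*)$
is an anti-isomorphism of the convolution algebra onto the algebra of
bimodule endomorphisms of $Q\otimes Q$. If $x$ is the projection onto a
sub-Q-system $B$, then $x/d(B)$ goes to a projection with range
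$Q\otimes_BQ$.

We will use two theorems. The first is the duality for intermediate
subfactors.

\begin{thm}[Bisch \cite{Bisch}]\label{thm:bisch}
Let $X$ be simple, and let $\delta\in\End(X\bar X)$ be the projection onto a
sub-Q-system $D$ of $X\bar X$. Then the rotation of $\delta$ by one strand is
a positive multiple of the projection onto a sub-Q-system of $\bar XX$ of
dimension $d(X)^2/d(D)$.
\end{thm}

\begin{thm}[Doplicher and Roberts \cite{DR}]\label{thm:DR}
Let $\cE$ be a unitary tensor category with a unitary symmetric braiding $c$.
Suppose that $\cE$ is generated by an object $V$ that has a standard solution
$(r,r)$ of the conjugate equations with $r\colon\one\to VV$ and
$c_{V,V}\circ r=r$. Then $\cE$ is equivalent, as a symmetric $C^*$-tensor
category, to $\Rep G$ for a compact group $G$.
\end{thm}

\subsection{Hecke gradings}
A \textit{Hecke grading of type $(n,q)$} on a Q-system $Q$ is a family of
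orthogonal projections $e_w\in\End(Q)$, $w\in S_n$, such that
$\sum_we_w=\id_Q$, $e_1=\eta\circ\eta^*$, and $T_w\mapsto e_w$ is a
homomorphism from $H_n(q)$ to the convolution algebra. Let $X_w$ be the range
of $e_w$.

By (a), $d(X_w)=q^{\ell(w)}$. The multiplication maps $X_uX_w$ into the sum of
those $X_z$ for which $T_z$ occurs in $T_uT_w$. If $\ell(uw)=\ell(u)+\ell(w)$,
it is a coisometry onto $X_{uw}$, and hence unitary, since the dimensions
agree. We use it to identify $X_uX_w$ with $X_{uw}$. The self-duality of $Q$
pairs $X_w$ with $X_{w^{-1}}$. Hence for every parabolic subgroup
$W_I=\pr{s_i:i\in I}$ the object $Q_I=\bigoplus_{u\in W_I}X_u$ is a Q-system.

Consider the morphisms between tensor powers of $Q_I$ that are obtained from
its multiplication, its unit, and the projections $e_u$, $u\in W_I$, by tensor
products, compositions, adjoints, and linear combinations. Adding direct sums
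and subobjects, we get a unitary tensor category $\cC_I$. It is a subcategory
of the ambient category with the same dimensions, but in general it is not
full.

\begin{lem}[Transport]\label{lem:transport}
Suppose that for every $i\in I$ we have $s_iw=ws_{i'}$ for some $i'$, and
$\ell(s_iw)>\ell(w)$. Put $I'=\{i':i\in I\}$. Then there is an isomorphism of
unitary tensor categories $\cC_I\to\cC_{I'}$, $M\mapsto M'$, which takes $Q_I$
with its multiplication and grading to $Q_{I'}$. There are also unitaries
$\pi_M\colon MX_w\to X_wM'$, natural in $M\in\cC_I$, with
$\pi_{MN}=(\pi_M\otimes1)\circ(1\otimes\pi_N)$. For $M=X_{s_i}$ the map $\pi_M$
is the identification $X_{s_i}X_w=X_{s_iw}=X_wX_{s_{i'}}$.
\end{lem}

\begin{proof}
The element $w$ is the shortest one in $W_Iw=wW_{I'}$. So the multiplication
maps both $Q_IX_w$ and $X_wQ_{I'}$ unitarily onto $\bigoplus_{u\in W_I}X_{uw}$.
Let $\pi\colon Q_IX_w\to X_wQ_{I'}$ be the resulting unitary; thus
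$m\circ\pi=m$. It respects the units and the gradings. Moreover,
$$
\pi\circ(m\otimes1)=(1\otimes m)\circ(\pi\otimes1)\circ(1\otimes\pi),
$$
because both sides, followed by $m$, give the triple product in $Q$. Extend
$\pi$ multiplicatively to the powers of $Q_I$. We have shown that
$\pi\circ(g\otimes1)=(1\otimes g')\circ\pi$ for each generating morphism $g$
of $\cC_I$ and the corresponding generator $g'$ of $\cC_{I'}$. Since $\pi$ is
unitary, this relation passes to adjoints, and hence to all morphisms. It
determines each of $g$, $g'$ from the other.
\end{proof}

\section{The order of a quantum projective space}

The aim of this section is the following theorem and its consequences.

\begin{thm}\label{thm:main}
Let $Q$ be a Q-system with a Hecke grading of type $(n,q)$, where $n\ge4$ and
$q>1$. If all subobjects of the tensor powers of $X_{s_1}$ have integer
dimension, then $q$ is a prime power.
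\end{thm}

We may assume that $n=4$. The integrality hypothesis is not used until
Section~2.4.

\subsection{Identities in a plane}
Put $\si=X_{s_1}$, $\tau=X_{s_2}$, $\zeta=X_{s_3}$, and $\cB=\cC_{\{1,2\}}$.
In formulas for morphisms, juxtaposition denotes the tensor product, an object
stands for its identity morphism, and $\circ$ denotes composition.

Let $r_i\colon\one\to X_{s_i}X_{s_i}$ and $y_i\colon X_{s_i}\to X_{s_i}X_{s_i}$
be the components of $m^*$. The quadratic relation gives $r_i^*\circ r_i=q$ and
$y_i^*\circ y_i=q-1$. Write
$$
\si\si=\one\oplus\si^\circ,\qquad\tau\tau=\one\oplus\tau^\circ,
$$
where the first summands are the ranges of $r_1$ and $r_2$. Then
$\si\subset\si^\circ$.

Let $v\colon\si\tau\si\to\tau\si\tau$ be the unitary that identifies both
objects with $X_{s_1s_2s_1}$. It is the transport of $\si$ through $\tau\si$,
and $v^*$ is the transport of $\tau$ through $\si\tau$. By
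Lemma~\ref{lem:transport},
\begin{gather}
\begin{aligned}
(v\tau)\circ(\si v)\circ(r_1\tau\si)&=\tau\si r_2,\\
(v\tau)\circ(\si v)\circ(y_1\tau\si)&=(\tau\si y_2)\circ v,
\end{aligned}\label{eq:loc1}\\[4pt]
\begin{aligned}
(v^*\si)\circ(\tau v^*)\circ(r_2\si\tau)&=\si\tau r_1,\\
(v^*\si)\circ(\tau v^*)\circ(y_2\si\tau)&=(\si\tau y_1)\circ v^*.
\end{aligned}\label{eq:loc2}
\end{gather}

Put $K=\tau\si\si\tau$, and consider the unitary
$$
b=(v^*\si\tau)\circ(\tau\si v)\colon K\si\to\si K .
$$
In a classical plane, $K$ parameterizes the perspectivities between lines, and
$b$ describes their action on points. Iterating $b$, we get unitaries
$b_j\colon K\si^j\to\si^jK$. We also need the morphisms
$$
a=\tau r_1\tau\colon\tau\tau\to K,\quad
k=a\circ y_2\colon\tau\to K,\quad
l=(\tau y_1\tau)\circ v\colon\si\tau\si\to K .
$$

\begin{lem}\label{lem:plane}
{\rm(i)} $b\circ((a\circ r_2)\si)=\si(a\circ r_2)$.

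{\rm(ii)} $b\circ(k\si)=(\si l)\circ(r_1\tau\si)$.

{\rm(iii)} The morphism $(\si\si a^*)\circ b_2\circ(k\si\si)$ vanishes on
$\tau\si^\circ$.
\end{lem}

\begin{proof}
The first identity in \eqref{eq:loc1} says that
\begin{equation}\label{eq:rot1}
(\si v)\circ(r_1\tau\si)=(v^*\tau)\circ(\tau\si r_2).
\end{equation}
Hence $b\circ(a\si)=(v^*\si\tau)\circ(\tau v^*\tau)\circ(\tau\tau\si r_2)$.
Compose this with $r_2\si$ and with $y_2\si$. By \eqref{eq:loc2} the results
are
$$
(\si\tau r_1\tau)\circ(\si r_2)\qquad\text{and}\qquad
(\si\tau y_1\tau)\circ(v^*\tau)\circ(\tau\si r_2).
$$
The first gives (i). The second, together with \eqref{eq:rot1}, gives (ii).

The adjoint of the first identity in \eqref{eq:loc2} is
\begin{equation}\label{eq:rot2}
(r_2^*\si\tau)\circ(\tau v)\circ(v\si)=\si\tau r_1^*.
\end{equation}
Hence $(\si a^*)\circ b=(r_2^*\si\tau\tau)\circ(\tau v\tau)\circ(\tau\si v)$.
Using the second identity in \eqref{eq:loc1} and then \eqref{eq:rot2}, we get
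$$
(\si a^*)\circ b\circ(l\si)
=(\si y_2)\circ(r_2^*\si\tau)\circ(\tau v)\circ(v\si)
=(\si y_2)\circ(\si\tau r_1^*).
$$
By (ii), the morphism in (iii) is therefore $r_1\otimes y_2\otimes r_1^*$.
\end{proof}

\subsection{The Moufang property}
Now we use the third generator. Let $\cA$ and $\cA'$ be the full subcategories
of $\cB$ generated by $\si$ and by $\tau$. Let $g\mapsto g^+$ be the
isomorphism $\cB\to\cC_{\{2,3\}}$ given by Lemma~\ref{lem:transport} for
$w=s_3s_2s_1$; it takes $\si$ to $\tau$ and $\tau$ to $\zeta$. The same lemma
for $w^{-1}$ gives the inverse isomorphism. Put
$$
J=X_wX_{w^{-1}}=\zeta\tau\si\si\tau\zeta=\zeta K\zeta .
$$
Inverting the composite of the two transports, we obtain unitaries
$\beta_M\colon JM\to MJ$ that are multiplicative and natural in $M\in\cB$.

Let $\gamma\colon\zeta\si\to\si\zeta$ be the identification with $X_{s_1s_3}$.
By Lemma~\ref{lem:transport}, its iterates commute with $r_1$, $y_1$, $r_3$,
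$y_3$. By the associativity of $m$, a transport can be carried out one braid
relation at a time. This gives the following description of $\beta$.

The map $\beta_\si$ moves $\si$ past the two factors $\zeta$ by $\gamma$, and
past $K$ by $b$. Under $\beta_\tau$ the object $\tau$ becomes $\zeta$, passes
the middle factors $\si\si$ by $\gamma^*$, and becomes $\tau$ again. Therefore
the morphism $\alpha=\zeta a\zeta\colon K^+=\zeta\tau\tau\zeta\to J$ satisfies
\begin{equation}\label{eq:alpha}
\beta_\tau\circ(\alpha\tau)=(\tau\alpha)\circ b^+ .
\end{equation}
Put $\theta=\alpha\circ k^+=(\zeta(a\circ r_2)\zeta)\circ y_3\colon\zeta\to J$.
It is a nonzero multiple of an isometry, and Lemma~\ref{lem:plane}(i) gives
\begin{equation}\label{eq:theta}
\beta_\si\circ(\theta\si)=(\si\theta)\circ\gamma .
\end{equation}

\begin{lem}\label{lem:natural}
The maps $b_j$ extend to unitaries $b_Y\colon KY\to YK$ that are multiplicative
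and natural in $Y\in\cA$.
\end{lem}

\begin{proof}
Let $g$ be a morphism of $\cB$ between powers of $\si$. It commutes with
$\beta$. By \eqref{eq:theta}, it commutes with the iterates of $\gamma$. Now
$\beta_{\si^j}$ is $\zeta b_j\zeta$ composed on both sides with iterates of
$\gamma$. So $g$ commutes with the maps $\zeta b_j\zeta$, and hence with the
maps $b_j$.
\end{proof}

From now on, all objects, morphisms, modules, and multiplicities are taken in
$\cB$, unless $\zeta$ is involved.

\begin{thm}[The Moufang property]\label{thm:moufang}
For all $Y\in\cA$ and $Y'\in\cA'$,
$$
\pr{YY',\tau\si^\circ}=0\qquad\text{and}\qquad\pr{Y'Y,\si\tau^\circ}=0 .
$$
\end{thm}

\begin{proof}
Let $M=\si^i\tau^j$, and let $f\colon M\to\tau\si\si$ be a morphism of $\cB$
with range in $\tau\si^\circ$. By naturality,
$$
\xi:=\beta_{\tau\si\si}\circ(\theta f)=(fJ)\circ\beta_M\circ(\theta M).
$$
By \eqref{eq:theta} and \eqref{eq:alpha}, the right-hand side has range in the
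range of $\tau\si\si\alpha$.

Now consider the left-hand side. Observe that
$\alpha\circ l^+=(\zeta k\z\zeta)\circ v^+$\footnote{Here
$\zeta k\z\zeta$ is the tensor product $\zeta\otimes k\otimes\zeta$.}.
Hence \eqref{eq:alpha} and the image of Lemma~\ref{lem:plane}(ii) under
$g\mapsto g^+$ give
$$
\beta_\tau\circ(\theta\tau)=(\tau\zeta k\zeta)\circ h,\qquad
h=(\tau v^+)\circ(r_2\zeta\tau).
$$
Thus
$$
(\tau\si\si\alpha^*)\circ\xi=
\Big(\tau\big[(\si\si\zeta a^*\zeta)\circ\beta_{\si\si}\circ
(\zeta k\zeta\si\si)\big]\Big)\circ(h\si\si)\circ(\zeta f).
$$
The crossings $\gamma$ preserve $\si^\circ$. So, by
Lemma~\ref{lem:plane}(iii), the morphism in square brackets vanishes on
$\zeta\tau\zeta\si^\circ$, and $(\tau\si\si\alpha^*)\circ\xi=0$.

It follows that $\xi=0$. Since $\beta$ is unitary and $\theta\ne0$, we get
$f=0$, which proves the first claim.

The reflection $s_i\mapsto s_{4-i}$ gives another Hecke grading of $Q$. For
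that grading the first claim says that $\cC_{\{2,3\}}$ has no nonzero morphisms
$\zeta^i\tau^j\to\tau\zeta^\circ$. Applying the inverse of $g\mapsto g^+$, we
get the second claim.
\end{proof}

In particular, $\pr{\one,\si^\circ}=0$, so $\si$ is simple. Also, $\tau^\circ$
has no summand $Y\in\cA$, since otherwise $\si Y\subset\si\tau^\circ$. Hence
\begin{equation}\label{eq:tausimple}
\pr{\tau Y,\tau Y_1}=\pr{\tau\tau,Y_1\bar Y}=\pr{Y,Y_1}\qquad(Y,Y_1\in\cA).
\end{equation}

\subsection{The fusion rules of a line}
A product involving sets of objects will denote the set of simple summands of
the products of their members. Let $\Om$ be the set of simple $W\in\cA$ such
that $\pr{\tau W,YY'}\ne0$ for some $Y\in\cA$ and $Y'\in\cA'$. By
\eqref{eq:tausimple}, this means that $\tau W\subset YY'$. We write $Y^\Om$ for
the sum of the summands of $Y$ that belong to $\Om$. In the classical case,
$\Om$ consists of the representations of the stabilizer of a point of the line
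that are trivial on translations.

We have $\one\in\Om$, and $(\si^\circ)^\Om=0$ by Theorem~\ref{thm:moufang}. In
particular, $\si\notin\Om$.

Let us check that $\Om\Om\subset\Om$. If $\tau W\subset YY'$ with $Y$ simple,
then $\pr{\tau Y,W\bar Y'}=\pr{\tau W,YY'}\ne0$, so $Y\in\Om$. Thus
$\tau\Om\subset\Om\cA'$, and by induction $\cA'\Om\subset\Om\cA'$. Hence
$\tau\Om\Om\subset\Om\Om\cA'\subset\cA\cA'$, as required.

Put $B=\one\oplus\si$ and $B'=\one\oplus\tau$. Let $\io$ be $B$ regarded as a
right $B$-module, and let $\bar\io$ be its dual. Products of modules are
relative tensor products. Thus $\io\bar\io=B$, and $V=\bar\io\io$ is a
$B$-bimodule. By a \textit{module} we mean a right $B$-module in $\cA$. We
normalize its dimension by $d(Z\bar\io)=(q+1)\,d(Z)$, so that $d(Y\io)=d(Y)$.
Since $\pr{\io,\si\io}=1$, there is a module $\rho$ with
\begin{equation}\label{eq:rho}
\si\io=\io+\rho,\qquad\rho\bar\io=\si^\circ,\qquad d(\rho)=q-1 .
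\end{equation}
Here and below, equalities of objects are understood in the Grothendieck
groups.

\begin{lem}\label{lem:K0}
The $B$-bimodule
$$
K_0=1+\bar\io\tau^\circ\io+\bar\rho\tau\rho ,
$$
where $1$ is the unit bimodule, satisfies $ZK_0\cong KZ$ for every module $Z$.
\end{lem}

\begin{proof}
Put $F=Q_{\{1,2\}}$, and define $\io'$ from $B'$ in the same way as $\io$ from
$B$. As a $B$--$B'$-bimodule, $F=I\oplus O$, where
$$
I=\one\oplus\si\oplus\tau\oplus\si\tau\cong\bar\io\io',\qquad
O=\tau\si\oplus\si\tau\si .
$$
The multiplication identifies $O$ with $B\tau\si$ as a left module and with
$\tau\si B'$ as a right module. The same holds for $\bar O$ with $\si$ and
$\tau$ interchanged. So $O\bar O$ is $BK$ as a left $B$-module and $KB$ as a
right one, and these two identifications differ by $b_B$. By
Lemma~\ref{lem:natural}, the map $b_Z$ is then an isomorphism of right
$B$-modules $KZ\to ZO\bar O$.

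It remains to compute $O\bar O$. As a $B$-bimodule, $F=1+t$ with
$t=\bar\io\tau\io$. In $H_3(q)$, the elements $1+T_{s_1}$ and $1+T_{s_2}$ are
conjugate by the invertible element $T_{s_2s_1}$. By property (b) of
convolution,
$$
F\otimes_{B'}F\cong F\otimes_BF=(1+t)^2 .
$$
Also, $F\bar I=(1+t)V$, $IF=V(1+t)$, and $I\bar I=V+t$. Therefore
$$
O\bar O=(F-I)(F-\bar I)=1+3t+t^2-V-tV-Vt .
$$
By \eqref{eq:rho}, $tV=2t+\bar\io\tau\rho$ and $Vt=2t+\bar\rho\tau\io$.
Finally, $\tau\si\tau=\si\tau\si$ gives
$$
t^2=\bar\io\tau(\one+\si)\tau\io
=V+\bar\io\tau^\circ\io+(\bar\io+\bar\rho)\tau(\io+\rho).
$$
Substituting these expressions, we get $O\bar O=K_0$.
\end{proof}

\begin{lem}\label{lem:modules}
{\rm(i)} The set $\Om$ is closed under duals.

{\rm(ii)} The modules $W\io$, $W\in\Om$, are simple and pairwise distinct. The
remaining simple modules form the set $\cM=\Om\rho$.

{\rm(iii)} For any $Z,Z_1\in\cM$ there is $W\in\Om$ with $Z_1\subset WZ$.
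\end{lem}

\begin{proof}
Let $Z$ be a simple module. The morphism $k$ embeds $\tau$ into $K$, so
$$
\pr{K_0,\bar Z\tau Z}=\pr{KZ,\tau Z}\ne0 .
$$
By Lemma~\ref{lem:K0}, the bimodule $\bar Z\tau Z$ has a common summand either
with $\bar\io Y'\io$ for some $Y'\in\cA'$, or with $\bar\rho\tau\rho$. In the
first case $\pr{\tau Z\bar\io,Z\bar\io Y'}\ne0$, so $(Z\bar\io)^\Om\ne0$ and
$Z\in\Om\io$. In the second case $\pr{\tau Z\bar\rho,Z\bar\rho\tau}\ne0$, so
$Z\in\Om\rho$. Thus every simple module lies in $\Om\io\cup\Om\rho$.

(i) Let $W\in\Om$. For all $W_1\in\Om$ we have
$$
\pr{\bar W\io,W_1\rho}=\pr{WW_1,\si^\circ}=0,\qquad
\pr{\bar W\io,W_1\io}=\pr{\bar W,W_1}+\pr{WW_1,\si}=\pr{\bar W,W_1}.
$$
By the previous paragraph, the last number is nonzero for some $W_1$.

(ii) By (i), we have
$\pr{W\io,W_1\io}=\pr{\bar W_1W,\one+\si}=\pr{W,W_1}$ and
$\pr{W\io,W_1\rho}=\pr{\bar W_1W,\si^\circ}=0$ for $W,W_1\in\Om$.

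(iii) By (i), the relation in question is an equivalence relation. So we may
assume that $Z,Z_1\subset\rho$. Then $\bar Z\tau Z_1\subset K_0$, whence
$\pr{KZ,\tau Z_1}\ne0$. So $\pr{K,\tau Y}\ne0$ for some simple
$Y\subset Z_1\bar Z$. Since $K$ is self-dual, Theorem~\ref{thm:moufang} gives
$$
\pr{K,\tau Y}=\pr{K,\bar Y\tau}=\pr{\tau\si\si,\bar Y\tau\tau}
=\pr{\tau,\bar Y\tau\tau}=\pr{\tau\bar Y,\tau\tau}.
$$
Hence $\bar Y\in\Om$, and $Z_1\subset YZ$ with $Y\in\Om$.
\end{proof}

The objects $W\si$, $W\in\Om$, are simple and pairwise distinct, because
$(\si\si)^\Om=\one$. If $Y\in\cA$ is simple and $W\io\subset Y\io$, then
$Y\subset W\io\bar\io=W+W\si$. So the simple objects of $\cA$ fall into three
disjoint sets,
$$
\Om,\qquad\Om\si,\qquad\cR ,
$$
where $\cR$ consists of the $Y$ for which all simple summands of $Y\io$ lie in
$\cM$. Clearly, $\Om\cR\subset\cR$.

Let $Z$ be a direct sum of modules from $\cM$. For $W\in\Om$ we have
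$\pr{Z\bar\io,W}=0$ and $\pr{Z\bar\io,W\si}=\pr{Z,W\rho}=\pr{Z\bar\rho,W}$.
Hence
\begin{equation}\label{eq:RZ}
Z\bar\io=(Z\bar\rho)^\Om\si+R(Z),
\end{equation}
where $R(Z)$ is a sum of objects from $\cR$. Put $\La=(\rho\bar\rho)^\Om$ and
$R=R(\rho)$.

\begin{thm}[The equation for the order]\label{thm:equation}
We have $\si\si=\one+\La\si+R$. There is a number $\kappa\ge0$ such that
$d(R(Z))=\kappa\,d(Z)$ for all $Z\in\cM$. With $\nu=d(\La)\ge1$,
\begin{equation}\label{eq:order}
q^2=1+\nu q+\kappa(q-1).
\end{equation}
\end{thm}

\begin{proof}
The first claim is \eqref{eq:RZ} for $Z=\rho$.

For a module $Z$, let $h_Z\in\End(Z)$ be the partial trace over $\bar\rho$ of
the projection of $Z\bar\rho$ onto $(Z\bar\rho)^\Om$. It is natural in $Z$.
Since $\Om$ is closed under products and duals, $(WY)^\Om=WY^\Om$ for
$W\in\Om$. Therefore $h_{WZ}=\id_W\otimes h_Z$. By
Lemma~\ref{lem:modules}(iii), $h_Z$ is the same scalar for all $Z\in\cM$. Thus
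$d((Z\bar\rho)^\Om)$ is proportional to $d(Z)$. By \eqref{eq:RZ}, so is
$d(R(Z))$.

Equation \eqref{eq:order} follows by taking dimensions, and $\nu\ge1$ because
$\one\subset\La$.
\end{proof}

\subsection{The integral case}
From now on we assume that all objects of $\cA$ have integer dimension, as
they do under the hypothesis of Theorem~\ref{thm:main}. In particular, $q$ and
$\nu$ are integers.

\begin{lem}\label{lem:D}
We have $d(R)=q-1$. The objects of $\Om\cup\cR$ are the simple objects of a
full tensor subcategory $\cD\subset\cA$ that is closed under duals and
generated by $R$. The functor $Y\mapsto Y\io$ is an equivalence from $\cD$ to
the category of modules.
\end{lem}

\begin{proof}
Put $Z_0=\rho$ and $Z_{j+1}=R(Z_j)\io$. Then
$d(R(Z_j))=\kappa^{j+1}(q-1)$ is an integer for all $j$, so $\kappa$ is an
integer. By \eqref{eq:order}, $q-1$ divides $\nu$, and $1\le\nu<q$. Hence
$\nu=q-1$ and $\kappa=1$.

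Let $Z\in\cM$. The modules $R(Z)\io$ and $Z$ have the same dimension, and
$\pr{R(Z)\io,Z}=\pr{R(Z),R(Z)}\ne0$. So $R(Z)\io\cong Z$, and $R(Z)$ is
simple. Every $Y\in\cR$ is a summand of $R(Z)$ for any simple $Z\subset Y\io$.
Thus $Y\mapsto Y\io$ is a bijection from $\cR$ to $\cM$. Together with
Lemma~\ref{lem:modules}(ii), this gives the asserted equivalence. Moreover,
\eqref{eq:RZ} now gives $R(Z)\si=(Z\bar\rho)^\Om\si$. In particular,
$$
\cR\si\subset\Om\si,\qquad R\si=\La\si .
$$

The objects $\si\si$ and $\La$ are self-dual, so
$\La\si+R=\si\La+\bar R$. The simple summands of $\La\si$ and $\si\La$ have
dimension at least $q$, while $d(R)=q-1$. Hence $\La\si=\si\La$.

Let $\Om_0\subset\Om$ be the set of simple summands of the powers of $\La$. The
set $\Om_0\cup\Om_0\si\cup\Om_0R$ contains $\one$ and is stable under right
multiplication by $\si$. So it contains all simple objects of $\cA$. Therefore
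$\Om=\Om_0$, $\cR=\Om R$, and $\Om\si=\si\Om$.

The last equality shows that $\Om\si$ is closed under duals, and hence so is
its complement $\cD$. Further,
$\cD\Om\si=\cD\si\Om\subset\Om\si\Om=\Om\si$. So for $Y,Y_1\in\cD$ and
$W\in\Om$ we get $\pr{YY_1,W\si}=\pr{Y_1,\bar YW\si}=0$. Thus $\cD$ is closed
under products. Finally,
$\pr{RR,W}=\pr{R,WR}=\pr{\rho,W\rho}=\pr{\La,W}$. So $\La\subset RR$, and $R$
generates $\cD$.
\end{proof}

Let $\cE$ be the category of $B$-bimodules in $\cA$. It is generated by
$V=\bar\io\io$, which is a Q-system in $\cE$ of dimension $q+1$.

\begin{lem}\label{lem:symmetry}
The category $\cE$ has a unitary symmetric braiding for which $V$ is
commutative.
\end{lem}

\begin{proof}
For $E\in\cE$, Lemma~\ref{lem:D} gives an object $\Phi(E)\in\cD$ and a unitary
$u_E\colon\io E\to\Phi(E)\io$. Let
$\tilde u_E\colon\bar\io\Phi(E)\to E\bar\io$ be obtained from $u_E^*$ by
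bending both strands $\io$, and put
$$
c_E=(\tilde u_E\io)\circ(\bar\io u_E)\colon VE\to EV .
$$
Rotating $c_E$ by one strand $\io$, we get $\sqrt{q+1}\,\delta_E$, where
$\delta_E$ is the projection of
$$
\io E\bar\io\cong\Phi(E)\oplus\Phi(E)\si
$$
onto the first summand. This summand is the largest subobject that lies in
$\cD$. Hence $c_E$ does not depend on the choice of $u_E$, and it is natural
in $E$. Choosing $u_{EE_1}=(\Phi(E)u_{E_1})\circ(u_EE_1)$, we see that
$c_{EE_1}=(Ec_{E_1})\circ(c_EE_1)$. For the unit bimodule, $c_E$ is the
identity.

We claim that $c=c_V$ is invariant under rotation by one strand $V$, that is,
by two strands $\io$. Equivalently, $\delta_V\in\End(BB)$ is invariant under
rotation by one strand $B$. We have $\delta_V=\delta_0+\delta$, where
$\delta_0$ is the projection onto $\one\otimes\one$ and $\delta$ is the
projection onto $\one\oplus R\subset\si\si$. The first term is invariant.

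Since $\cD$ is closed under products and duals, $\one\oplus R$ is a
sub-Q-system of $\si\bar\si$. It has dimension $q$. By
Theorem~\ref{thm:bisch}, the rotation of $\delta$ is a positive multiple of the
projection onto a subobject of $\si\si$ that contains $\one$ and has dimension
$q$. Such a subobject cannot contain a summand of $\La\si$, so it equals
$\one\oplus R$. The multiple is $1$, because rotation preserves the
Hilbert--Schmidt norm. This proves the claim.

Up to the same positive factor, $c$ and $c^*$ are the rotations of the
self-adjoint morphism $\delta_V$ by one strand $\io$ in opposite directions.
So the claim gives $c^*=c$. The naturality of $c_E$ with respect to the duality
morphism $1\to VV$ says that the rotation of $c$ by one strand $V$ is
$c^{-1}$. So the claim also gives $c^2=1$.

By naturality, $c$ satisfies the Yang--Baxter equation. It therefore defines
unitary actions of the symmetric groups on the powers of $V$. The block
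transposition $V^iV^j\to V^jV^i$ is an iterate of $c_{V^j}$, so it is natural
in $V^j$. Its inverse is again a block transposition, so it is also natural in
$V^i$. These maps extend to a unitary symmetric braiding of $\cE$.

Finally, let $\eta$ be the unit of $B$, and let $\mu$ be the multiplication of
$V$. After bending the outer strands, $\mu\circ c$ and $\mu$ become positive
multiples of $(B\eta^*)\circ\delta_V$ and of $\eta\circ(\eta^*\eta^*)$,
respectively. These two morphisms are equal, since
$\delta_V=\delta_0+\delta$. As $c^2=1$, we get $\mu\circ c=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $V$ is commutative, the braiding fixes its standard self-duality. By
Theorem~\ref{thm:DR}, $\cE=\Rep G$. Then $V$ is the algebra of functions on a
transitive $G$-set $\Xi$ with $q+1$ points. The action is faithful, because $V$
generates $\cE$. So $G$ is finite. Let $G_0$ be the stabilizer of a point
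$x_0\in\Xi$.

The functor $Y\mapsto\bar\io Y\io$ identifies $\cA$ with the category of
$V$-bimodules in $\cE$, that is, with the category of $G$-equivariant vector
bundles on $\Xi\times\Xi$. The object $\si$ becomes the trivial line bundle on
the complement of the diagonal. Since $\si$ is simple, this complement is a
single orbit. Hence every nonzero bundle supported on it has dimension at least
$q$.

It follows that $R$ is supported on the diagonal, and hence so is all of $\cD$.
The objects of $\Om\si$ are then supported off the diagonal. Thus
$\cD=\Rep G_0$. The diagonal part $\one\oplus R$ of $\si\si$ is the permutation
representation of $G_0$ on $\Xi\setminus\{x_0\}$.

The set $\Om$ is closed under products and duals. So it is the set of
irreducible representations of $G_0/N$ for a normal subgroup $N$. The
representations in $\cR$ have no $N$-invariant vectors. In particular, $N$ is
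transitive on the $q$ points of $\Xi\setminus\{x_0\}$.

By Lemmas~\ref{lem:modules}(iii) and~\ref{lem:D}, for any $Y,Y_1\in\cR$ there
is $W\in\Om$ with $Y_1\subset WY$. So all members of $\cR$ have the same
irreducible constituents over $N$. By Clifford's theorem, these form one
$G_0$-orbit. Every nontrivial irreducible representation of $N$ occurs in some
member of $\cR$. Hence $G_0$ has exactly two orbits on the irreducible
characters of $N$. By Brauer's permutation lemma, it has two orbits on the
conjugacy classes of $N$.

Thus all nonidentity elements of $N$ have the same order, which must be a
prime $p$. So $N$ is a $p$-group, and the length $q$ of its orbit is a power of
$p$.
\end{proof}

\subsection{Subfactors and bialgebras}
An irreducible subfactor $N\subset M$ of type $\mathrm{II}_1$ and finite index
gives a Q-system $Q=L^2(M)$ in the category of $N$-bimodules. Its endomorphism
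algebra is the relative commutant $N'\cap M_1$.

\begin{cor}\label{cor:subfactor}
Suppose that a Q-system in a unitary fusion category, for instance the Q-system
of an irreducible subfactor of finite depth, has a Hecke grading of type
$(n,q)$ with $n\ge4$ and $q>1$. If $q$ is rational, then it is a prime power.
\end{cor}

\begin{proof}
In a unitary fusion category, each dimension is an algebraic integer that is at
least as large as the absolute values of its Galois conjugates
\cite[Chapter~3]{EGNO}. So $q$ is an integer. A sum of such numbers can be
rational only if each of them is fixed by all Galois automorphisms. Hence the
summands of the powers of $X_{s_1}$ have integer dimension, and
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rem}
Suppose that a unitary fusion category has simple objects $x_w$, $w\in S_n$,
with $x_{s_i}^2=\one+x_{s_i}$ and $x_ux_w=x_{uw}$ whenever the lengths add. For
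$n=3$ such a category is given in \cite{IMP}; see also \cite{HeLiu}. Its
Longo--Rehren Q-system $\bigoplus_wx_w\boxtimes\bar x_w$ \cite{LR} has a Hecke
grading with $q=(3+\sqrt5)/2$. This number solves \eqref{eq:order} with
$\nu=1$ and $\kappa=2$. Theorem~\ref{thm:equation} holds for all real $q>1$,
but we do not determine which irrational orders occur.
\end{rem}

\begin{thm}[Dilations of the Hecke algebras]\label{thm:dilation}
Let $n\ge4$ and $q>1$. The algebra $H_n(q)$ has a strict dilation into an
involutive bialgebra if and only if $q$ is a prime power.
\end{thm}

\begin{proof}
Let $q$ be a prime power, and let $A$ be the group algebra of
$GL_n(\mathbb F_q)$. Let $i(t_w)$ be the uniform probability measure on the
Bruhat cell of $w$, and let $P$ send every element of this cell to $t_w$. Then
$i\circ P$ is the compression by the projection $i(1)$, and $(i,P)$ is a strict
dilation.

Conversely, let $(i,P)$ be a strict dilation into an involutive bialgebra $A$.

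\textit{Step 1. Reduction to a Hopf algebra.}
Let $p\in A$ be the central projection from Theorem~\ref{thm:kernel} in the
Appendix. The elements $P(1)$ and $P(p)$ are group-like and positive. The
group-like elements of $H_n(q)$ are the $t_w$, and $\tr t_w=0$ for $w\ne1$. So
$P(1)=P(p)=1$. By positivity, $P$ vanishes on $A(1-p)$. Hence we may replace $A$
by $Ap$, and assume that $A$ is a Hopf $C^*$-algebra.

We may also assume that $i$ is unital, after replacing $i(x)$ by
$i(x)+\varepsilon(x)(1-i(1))$. Then $i\circ P$ is a projection of norm one onto
a $C^*$-subalgebra. By Tomiyama's theorem, $P$ is a map of
$H_n(q)$-bimodules.

\textit{Step 2. The convolution.}
Let $\varphi$ be the Haar state of $A$; it is a faithful trace. With the inner
product $\varphi(x^*y)$, the algebra $A$ is a Q-system in the fusion category
of unitary right $A$-comodules. Its endomorphisms are the maps
$\tilde\psi=(\psi\otimes\id)\circ\Delta$, where $\psi$ is a functional on $A$,
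and $\psi=\varepsilon\circ\tilde\psi$.

Call $g\in A$ the density of $\tilde\psi$ if $\psi=\varphi(g\,\cdot)$. If
$\tilde\psi$ and $\tilde\psi'$ have densities $g$ and $g'$, then
$(\psi\otimes\psi')(m^*x)=\varphi(g'gx)$. So their convolution has density
$g'g$.

Write $P(x)=\sum_w\psi_w(x)t_w$, and put $e_w=\tilde\psi_w$. Since $P$ is a
homomorphism of coalgebras, $e_ue_w=\delta_{uw}e_w$ and $\sum_we_w=\id$. By the
bimodule property,
$$
\psi_w(x)=\tr(T_{w^{-1}}P(x))
=\psi_1(i(T_{w^{-1}})x)=\psi_1(x\,i(T_{w^{-1}})).
$$
Hence the density $g$ of $e_1$ commutes with the range of $i$, and $e_w$ has
density $g\,i(T_{w^{-1}})$.

The functionals $\psi_1$ and $\psi_1+\psi_{s_j}$ are states, because
$1+T_{s_j}\ge0$. So $e_1$ and $e_1+e_{s_j}$ are unital completely positive
idempotents that preserve $\varphi$. They are therefore orthogonal projections
onto $*$-subalgebras. In particular, the range $A_1$ of $e_1$ is a
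sub-Q-system. So $e_1*e_1=De_1$ with $D=\dim A_1$, that is, $g^2=Dg$. It
follows that
\begin{equation}\label{eq:conv}
e_u*e_w=D\sum_zc_{uw}^ze_z,\qquad\text{where}\quad T_uT_w=\sum_zc_{uw}^zT_z .
\end{equation}
A convolution of positive operators is positive. So every idempotent $e_w$ is
positive, and hence an orthogonal projection.

\textit{Step 3. The Hecke grading.}
By \eqref{eq:conv}, the range of each $e_w$ is an $A_1$-bimodule. Regard $A$ as
a Q-system in the fusion category of $A_1$-bimodules in comodules. In this
category the convolution is divided by $D$, and $e_1$ is the projection onto
the unit. So the $e_w$ form a Hecke grading of type $(n,q)$. The number
$q=d(X_{s_1})=\operatorname{rank}(e_{s_1})/D$ is rational, and
Corollary~\ref{cor:subfactor} completes the proof.
\end{proof}

\section{Appendix. The minimal ideal of an involutive bialgebra}

The minimal ideal of a finite inverse semigroup is a group. We used the
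following analog of this fact. Its proof adapts the standard arguments with the
Haar state of a compact quantum group.

\begin{thm}\label{thm:kernel}
Every involutive bialgebra $A$ contains a central projection $p$ such that $Ap$
is a subcoalgebra of $A$ and a Hopf algebra with unit $p$.
\end{thm}

\begin{proof}
Let $\hat A$ be the dual bialgebra, with comultiplication $\hat\Delta$. We
regard elements of $A$ as functionals on $\hat A$; a product of states is then
a state.

Let $z\in A$ be the unique element with $xz=zx=\varepsilon(x)z$ for all $x$ and
$\varepsilon(z)=1$. By uniqueness, it is a Hermitian functional. Let
$z=z_+-z_-$ be its Jordan decomposition. For a state $\psi$, the decomposition
$z=\psi z_+-\psi z_-$ has the same total norm, so $\psi z_+=z_+$. States span
$A$, whence $z_+=zz_+=\varepsilon(z_+)z$. Thus $z$ is a state.

Let $\mathcal N=\{x\in\hat A:z(x^*x)=0\}$. Since
$(z\otimes\id)\hat\Delta(x)=z(x)1$, we have
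$\hat\Delta(\mathcal N)\subset\mathcal N\otimes\hat A$. So
$L=\hat A/\mathcal N$ is a right $\hat A$-comodule. The map
$x\otimes y\mapsto\hat\Delta(x)(1\otimes y)$ preserves the $\hat A$-valued
inner product of $L\otimes\hat A$, and is therefore bijective. This means that
the matrix of coefficients of $L$ is invertible over $\hat A$.

The comodules with invertible matrices include the trivial one, and they are
closed under tensor products and direct summands. Their coefficients span a
subbialgebra $H\subset\hat A$. The inclusion of $H$ is invertible in the
convolution algebra $\Hom(H,\hat A)$. By finite dimensionality, it is
invertible in the unital subalgebra $\Hom(H,H)$. So $H$ is a Hopf algebra, and
it is the largest subbialgebra of $\hat A$ that has an antipode. Its dual is a
quotient $Ap$ of $A$, where $p$ is a central projection, with comultiplication
$(p\otimes p)\Delta$.

The annihilator of $\mathcal N$ in $A$ is $\{z(y\,\cdot):y\in\hat A\}$, which
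is the span $I_2$ of the second tensor factors of $\Delta(z)$. It is a right
ideal of $A$ dual to the module $L$, on which $p$ acts as the identity. So
$I_2\subset Ap$. Now reverse the multiplication of $\hat A$. This does not
change $H$, since a finite-dimensional Hopf algebra has a bijective antipode.
The same argument then shows that the span $I_1$ of the first tensor factors of
$\Delta(z)$ lies in $Ap$.

The element $z$ is a nonzero integral of the Hopf algebra $Ap$. By the
Larson--Sweedler theorem \cite{LS}, such an integral is nondegenerate, that is,
$I_1=I_2=Ap$. Coassociativity gives $\Delta(I_1)\subset I_1\otimes A$ and
$\Delta(I_2)\subset A\otimes I_2$. Hence $\Delta(Ap)\subset Ap\otimes Ap$.
\end{proof}

\end{document}
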